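# Oort groups and infinitesimal lifting problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be an algebraically closed field of characteristic $p>0$. Chinburg, Guralnick and Harbater proved that if all faithful actions of a cyclic-by-$p$ group on smooth projective $k$-curves lift to characteristic zero, then the group is cyclic, dihedral of order $2p^n$, or $A_4$ with $p=2$. We reach the same conclusion assuming only that each action lifts to some Artin local ring in which $p\neq 0$. It is even enough to assume this for the sufficiently ramified actions on $k[[t]]$. Thus every other cyclic-by-$p$ group has arbitrarily highly ramified actions whose versal deformation ring is killed by $p$.

## §1. Introduction.

This paper starts from a conjecture of Chinburg, Guralnick and Harbater [CGH1, Conj. 1.2]. Fix an algebraically closed field $k$ of characteristic $p>0$. A finite group is an *Oort group* if all of its faithful actions on smooth connected projective $k$-curves lift to characteristic $0$.

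**Conjecture 1.1.** (Strong Oort Conjecture) *The cyclic-by-$p$ Oort groups are the cyclic groups, the dihedral groups of order $2p^n$, and, when $p=2$, the group $A_4$.*

The main theorem of [CGH1] says that no other cyclic-by-$p$ group is an Oort group. Its analog for actions on $k[[t]]$ was proved there for odd $p$. For $p=2$ this analog was completed in [CGH2] and by Brewis and Wewers [BrW], who used Hurwitz trees to exclude the generalized quaternion groups.

In the other direction, cyclic groups are Oort groups by Obus–Wewers [OW] and Pop [Po]. For $p=2$, so are the Klein four group [Pa], the group $A_4$ [Ob], and the dihedral group of order $8$ [We]. For odd $p$, Conjecture 1.1 has now been proved by Hayashi [H]; see also Kalita and Ray [KR].

The negative results above are proved by studying the generic fibre of a hypothetical lift. They show that some power of $p$ vanishes in the versal deformation ring, without saying which power. The problem of finding this power was raised by Cornelissen and Mézard [CM]. They solved it for weakly ramified actions, where they showed that the ring has characteristic $0$ or $p$. Their proof uses the explicit equicharacteristic deformations available in that case. Most groups have no weakly ramified local action; examples are $C_4\times C_2$ and the quaternion groups.

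We call an action *confined* if $p=0$ in every Artin local ring to which it lifts. Equivalently, its versal deformation ring over the Witt vectors $W(k)$ is killed by $p$. Since every action lifts to every local $k$-algebra, this is the strongest possible failure of lifting. Our main result is that every group excluded by Conjecture 1.1 fails in this way.

**Theorem 1.2.** *Let $G$ be a cyclic-by-$p$ group that is not cyclic, not dihedral of order $2p^n$, and (if $p=2$) not $A_4$. Then there are confined faithful actions of $G$ on $k[[t]]$ whose first ramification break is arbitrarily large. Every finite group containing $G$ has a confined faithful action on a smooth connected projective $k$-curve.*

The first assertion is Theorem 3.2 for odd $p$ and Theorem 4.4 for $p=2$. The second then follows from Proposition 2.1. The theorem contains the main theorem of [CGH1] and its local analog, and the proof uses neither.

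For odd $p$ the list of exceptions is exact. So a finite group is an Oort group as soon as each of its faithful actions on curves lifts to some Artin local ring with $p\ne0$ (Corollary 3.3). For $p=2$ we obtain this equivalence for groups with no dihedral subgroup of order $16$ (Corollary 4.5). We do not treat the existence of lifts for dihedral $2$-groups of order at least $16$.

The confined actions are recognized by explicit conditions on the group and its ramification (Corollary 2.6 and Propositions 2.7, 3.1 and 4.1–4.3). Several of these conditions were found in characteristic $0$ by Bertin [B] and by Green and Matignon [GM], [Grn], who studied the fixed points on the generic fibre. An Artin ring has no generic fibre, so we work with the ideals that define the fixed point schemes. We show that $p$ lies in such an ideal, and then use the relations of the group to produce a syzygy that forces $p=0$.

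*Notation and terminology*: A *cyclic-by-$p$* group is a semi-direct product $G=P.C$ of a normal $p$-subgroup $P$ and a cyclic group $C$ of order prime to $p$. We write $C_n$ for the cyclic group of order $n$, $Q_8$ for the quaternion group of order $8$, and $\Phi(P)$ for the Frattini subgroup. The Klein four group counts as dihedral.

A *local action* of $G$ is a faithful action on $k[[t]]$ by $k$-automorphisms. For $g\in G$ put $i(g)=\operatorname{ord}_t(gt-t)$. The *first break* is
$$m=\min\{i(g)-1 : g\in P\}.$$
If $P\neq1$, then $P^+=\{g\in P: i(g)>m+1\}$ is a normal subgroup, and $P/P^+$ is non-trivial and elementary abelian [Se, IV, §2]. If $H$ is normal in $G$ and $g\notin H$, the local action of $G/H$ on $k[[t]]^H$ satisfies [Se, IV, §1, Prop. 3]
$$i_{G/H}(gH)=\frac1{\#H}\sum_{h\in H}i(gh). \tag{1}$$

Throughout, $A$ denotes an Artin local ring with maximal ideal $\mathfrak m$ and residue field $k$. A *lift to $A$* of a local action is an action on $A[[t]]$ by $A$-automorphisms that reduces to the given one. A lift of an action on a curve $Y$ is a flat $A$-scheme with an action over $A$, whose closed fibre is equivariantly isomorphic to $Y$.

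## §2. Infinitesimal Oort groups and fixed point ideals.

Call a finite group an *infinitesimal Oort group* if none of its faithful actions on smooth connected projective $k$-curves is confined. An Oort group has this property, since a lift to characteristic $0$ can be reduced modulo $p^2$.

**Proposition 2.1.** *If a cyclic-by-$p$ subgroup $I$ of a finite group $G$ has a confined local action, then $G$ is not an infinitesimal Oort group.*

*Proof.* By [CGH1, Lemma 2.5], there is a connected $G$-Galois cover $Y\to\mathbb P^1_k$ and a point $\eta\in Y$ with inertia group $I$, such that $I$ acts on $\hat{\mathcal O}_{Y,\eta}$ by the given local action. If $(Y,G)$ lifts to $A$, the complete local ring of the lift at $\eta$ is $A[[t]]$, and it carries a lift of this local action. Hence $p=0$ in $A$. ∎

From here through Proposition 2.7, fix a local action of $G$ and a lift of it to $B=A[[t]]$. For $\varphi\in B$, let $\operatorname{ord}\varphi$ be the order of its reduction $\bar\varphi\in k[[t]]$. If $\operatorname{ord}u=d<\infty$, then by the Weierstrass theorems $u$ is not a zero divisor, and $B/(u)$ is free over $A$ with basis $1,\dots,t^{d-1}$.

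For $x_0,\dots,x_r$ in the maximal ideal of $B$, we write $\varphi[x_0,\dots,x_r]$ for the *divided difference*. It is $A$-linear and continuous in $\varphi$. For $\varphi=t^n$ it is the sum of all monomials of degree $n-r$ in $x_0,\dots,x_r$. We have
$$\varphi(x_1)=\varphi(x_0)+(x_1-x_0)\,\varphi[x_0,x_1],$$
$$\varphi(x_2)=\varphi(x_0)+(x_2-x_0)\,\varphi[x_0,x_1]+(x_2-x_0)(x_2-x_1)\,\varphi[x_0,x_1,x_2]. \tag{2}$$

For $g\in G$ put
$$f_g=gt-t,\qquad \lambda_g=(gt)'=1+f_g'.$$
Thus $\operatorname{ord}f_g=i(g)$. Automorphisms of the local ring $B$ are continuous, so $g\varphi=\varphi(gt)$. This gives
$$g\varphi-\varphi=f_g\cdot\varphi[t,gt],\qquad f_{gh}=f_g+g(f_h),\qquad \lambda_{gh}=\lambda_g\, g(\lambda_h). \tag{3}$$

In particular, $(f_g)$ is the ideal generated by all the elements $g\varphi-\varphi$. So $h(f_g)$ generates $(f_{hgh^{-1}})$. For a subgroup $H$, the *fixed point ideal* is $\mathfrak a_H=(f_h:h\in H)$. By (3), it suffices to let $h$ run through a set of generators of $H$. Thus $(f_g)$ depends only on $\langle g\rangle$, and it contains every $f_{g^j}$.

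The lift restricts to every subgroup. It also passes to quotients. This is known (cf. [By]), but we include a proof; part (b) follows Tate's proof of (1).

**Lemma 2.2.** *Let $H\subset G$ be a subgroup of order $n$, and put $y=\prod_{h\in H}ht$.*

*a) We have $B^H=A[[y]]$, and $B$ is free over this ring with basis $1,\dots,t^{n-1}$.*

*b) If $H$ is normal, the action of $G/H$ on $A[[y]]$ lifts its local action on $k[[t]]^H$. For $g\notin H$, the elements $gy-y$ and $\prod_{h\in H}f_{gh}$ generate the same ideal of $B$.*

*Proof.* a) Since $\operatorname{ord}y=n$, freeness over $A[[y]]$ follows from Weierstrass division. Let $b=\sum_{j<n}\beta_jt^j$ be invariant, with $\beta_j\in A[[y]]$. The polynomial $\sum\beta_jT^j-b$ has degree less than $n$. It vanishes at the $n$ elements $ht$, whose differences are not zero divisors. So it is zero, and $b=\beta_0$.

b) The first assertion follows from (a), applied over $A$ and over $k$. The polynomial $F(T)=\prod_h(T-ht)$ has coefficients in $A[[y]]$, so the coefficients of $gF-F$ are divisible by $gy-y$. Setting $T=t$ shows that $gy-y$ divides $\prod_hf_{gh}$. By (1) these two elements have the same order. Hence the quotient is a unit. ∎

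The next lemma is our means of proving that $p$ vanishes.

**Lemma 2.3.** *Let $u,v,\xi\in B$ satisfy $p\in(u,v)$, $\;v\xi\in(u)$, and $\operatorname{ord}\xi<\operatorname{ord}u<\infty$. Then $p=0$ in $A$.*

*Proof.* The first two conditions give $p\xi=0$ in the free $A$-module $B/(u)$. By the third, the image of $\xi$ in this module is non-zero modulo $\mathfrak m$. So one of its coordinates is a unit. ∎

**Lemma 2.4.** *Let $\sigma\in G$ have order $p$, and put $\psi=pt-\sum_{j=0}^{p-1}\sigma^jt$.*

*a) Modulo $f_\sigma$ we have $1+\lambda_\sigma+\dots+\lambda_\sigma^{p-1}\equiv0$ and $\psi'\equiv p$.*

*b) If $\langle\sigma,\tau\rangle\cong C_p\times C_p$, then $\psi[t,\tau t]\in(f_\sigma)$.*

*Proof.* a) By (3), $\sigma(f_\sigma)=wf_\sigma$ with $w=1+f_\sigma[t,\sigma t]\equiv\lambda_\sigma \pmod{f_\sigma}$. Hence $\sigma^j(f_\sigma)=w_jf_\sigma$ with $w_j\equiv\lambda_\sigma^j$. Now $\sum_j\sigma^j(f_\sigma)=\sigma^pt-t=0$, and cancelling $f_\sigma$ gives the first congruence. The second follows from it, because $\lambda_{\sigma^j}\equiv\lambda_\sigma^j$.

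b) Put $H=\langle\sigma,\tau\rangle$. For a subgroup $K\subset H$, let $N_K\in\mathbb Z[H]$ be the sum of its elements. Summing over the $p+1$ subgroups of order $p$ gives $\sum_KN_K=p+N_H$. Therefore
$$\psi=\sum_{K\neq\langle\sigma\rangle}N_Kt-N_Ht .$$
The terms $N_Ht$ and $N_{\langle\tau\rangle}t$ are fixed by $\tau$. For each remaining $K$, the coset $\tau K$ contains both $\tau$ and a generator of $\langle\sigma\rangle$. Since $N_Kt\in B^K$, Lemma 2.2 shows that $(\tau-1)N_Kt\in(f_\sigma f_\tau)$. Thus
$$f_\tau\cdot\psi[t,\tau t]=\tau\psi-\psi\in(f_\sigma f_\tau),$$
and we may cancel $f_\tau$. ∎

Stabilizers of points in characteristic $0$ are cyclic. Over $A$ this fact takes the following form.

**Proposition 2.5.** *If $H\subset G$ is not cyclic, then $p\in\mathfrak a_H$.*

*Proof.* By (3), the map $h\mapsto\lambda_h$ is a homomorphism $H\to(B/\mathfrak a_H)^\times$. Suppose $H$ is not abelian. Its commutator subgroup is then a non-trivial $p$-group, so it contains an element $\sigma$ of order $p$. We have $\lambda_\sigma\equiv1$ modulo $\mathfrak a_H$, and Lemma 2.4(a) gives $p\in\mathfrak a_H$.

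If $H$ is abelian, it contains a subgroup $\langle\sigma,\tau\rangle\cong C_p\times C_p$. By Lemma 2.4 we then have $p\equiv\psi'\equiv\psi[t,\tau t]\equiv0$ modulo $\mathfrak a_H$. ∎

**Corollary 2.6.** *Suppose $p\neq0$ in $A$. Then every non-trivial $c\in G$ of order prime to $p$ has cyclic centralizer.*

*Proof.* Since $i(c)=1$, we have $B/(f_c)=A$. The centralizer $H$ of $c$ preserves $(f_c)$. It acts on the quotient by $A$-algebra automorphisms, hence trivially. So $\mathfrak a_H=(f_c)$, and this ideal does not contain $p$. Now apply Proposition 2.5. ∎

For lifts to characteristic $0$, the following congruence is found in [B] and, in rank two, in [GM].

**Proposition 2.7.** *Suppose $p\ne0$ in $A$. Let $\langle\sigma\rangle\times E$ be an elementary abelian $p$-subgroup of $G$, with $\sigma\ne1$. Then $\#E$ divides $i(\sigma)$.*

*Proof.* Put $q=\#E$, $\;F(T)=\prod_{e\in E}(T-et)$, and $D=F'(t)=\pm\prod_{e\neq1}f_e$. Since $F'(et)=e(D)$ generates $(D)$, the element $u_e=D/F'(et)$ is a unit of $B$. For $\varphi\in B[[T]]$, let $R_\varphi$ be its remainder on Weierstrass division by $F$. Lagrange's formula holds in the total ring of fractions of $B$, and gives
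$$D\cdot R_\varphi(T)=\sum_{e\in E}u_e\,\varphi(et)\,\frac{F(T)}{T-et}. \tag{4}$$

First take $\varphi(T)=\psi[t,T]$, with $\psi$ as in Lemma 2.4. Modulo $f_\sigma$ we have $\varphi(t)\equiv p$, and $\varphi(et)\equiv0$ for $e\ne1$. Comparing coefficients of $T^{q-1}$ in (4) shows that $p\in(f_\sigma,D)$.

Next take $\varphi(T)=f_\sigma(T)$. Then $R_\varphi=\sum_{j<q}\beta_jT^j$ with $\beta_j\in B^E$, and $f_\sigma=\sum\beta_jt^j$. Each $\varphi(et)=e(f_\sigma)$ lies in $(f_\sigma)$. So (4) gives $D\beta_j\in(f_\sigma)$ for all $j$.

The finite orders among those of the terms $\beta_jt^j$ are distinct modulo $q$. Hence $\operatorname{ord}\beta_j=i(\sigma)-j$ for the index $j\equiv i(\sigma) \pmod q$. If this $j$ were positive, Lemma 2.3 applied to $(f_\sigma,D,\beta_j)$ would give $p=0$. So $j=0$. ∎

It remains to construct actions to which such criteria apply. Let $G=P.C$ with $P\ne1$. The $\mathbb F_p[C]$-module $P/\Phi(P)$ is semisimple. Each simple summand has the form $\mathbb F_q(\chi)$, meaning a finite subfield $\mathbb F_q\subset k$ on which $C$ acts through a character $\chi:C\to\mathbb F_q^\times$. We use the same notation when the module is not simple.

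**Lemma 2.8.** *Let $\mathbb F_q(\chi)$ be a direct summand of $P/\Phi(P)$, and let $\theta:C\to k^\times$ be an injective character. If $m\geq1$ is prime to $p$ and $\theta^m=\chi$, then $G$ has a local action with first break $m$ and $P/P^+\cong\mathbb F_q$. There are arbitrarily large such $m$ with $m\equiv1 \pmod{p^2}$.*

*Proof.* The condition $\theta^m=\chi$ defines a residue class modulo $\#C$, which gives the last assertion.

Write $V=P/\Phi(P)=\bigoplus_{j=1}^r\mathbb F_{q_j}(\chi_j)$, with the given summand first. Choose integers $m=m_1<\dots<m_r$, prime to $p$, with $\theta^{m_j}=\chi_j$. Let $L$ be generated over $k((s))$ by elements $y_j$ satisfying
$$y_j^{q_j}-y_j=s^{-m_j}.$$
For each non-zero $(a_j)\in\bigoplus\mathbb F_{q_j}$, the field $L$ contains a root of $w^p-w=\sum a_js^{-m_j}$, namely $w=\sum_j\sum_{p^l<q_j}(a_jy_j)^{p^l}$. This equation defines an extension of degree $p$ with break $\max\{m_j:a_j\ne0\}$. Hence $L/k((s))$ is Galois with group $V$, acting by translations of the $y_j$. Its first break is $m$, and $V/V^+\cong\mathbb F_q$.

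Let $c\in C$ act on $L$ by $s\mapsto\theta(c)s$ and $y_j\mapsto\chi_j(c)^{-1}y_j$. Conjugation by $c$ multiplies the $j$-th summand of $V$ by $\chi_j(c)$. We thus obtain a local action of $G/\Phi(P)$.

Every local action of a quotient of a cyclic-by-$p$ group is the quotient of a local action of the whole group [CGH1, Lemma 2.10]. Choose such an action of $G$. Since $\Phi(P)\subset P^+$, formula (1) shows that passing to $G/\Phi(P)$ changes neither the first break nor $P/P^+$. ∎

**Examples 2.9.**

a) It is essential to allow all Artin rings, and not just $W(k)/p^2$. For $p\ge5$, the action of $C_p$ by $t\mapsto t/(1+t)$ lifts to characteristic $0$. It does not lift to $W(k)/p^2$, because its versal ring is a totally ramified extension of $W(k)$ of degree $(p-1)/2$ [BM, Thm. 4.2.8].

b) If $G$ is abelian and is neither cyclic nor a $p$-group, then *every* local action of $G$ is confined, by Corollary 2.6. That no such action lifts to characteristic $0$ is a result of Green and Matignon [Grn, Cor. 3.3].

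c) Let $m$ be prime to $p$. The local action of $C_p^n$ defined by $y^{p^n}-y=s^{-m}$ is confined unless $m\equiv-1\pmod{p^{n-1}}$, by Proposition 2.7. The case $m=1$ is in [CM].

## §3. Infinitesimal Oort groups in odd characteristic.

In this section $p$ is odd. We show that a lift with $p\neq0$ imposes a congruence on the first break, and then choose actions that violate it.

**Proposition 3.1.** *Let $G=P.C$ be non-cyclic. Suppose that a local action of $G$ with first break $m$ lifts to a ring $A$ in which $p\neq0$.*

*a) If $P$ is not cyclic, then $m\equiv-1\pmod p$.*

*b) If $P$ is cyclic, then $C$ acts faithfully on $P$, and $m\equiv-1\pmod{\#C}$.*

*Proof.* a) Choose a maximal subgroup $M$ of $P$ containing $P^+$, a second maximal subgroup $M'$, and an element $\sigma\in P\setminus M$. With $N=M\cap M'$ we have $P/N\cong C_p\times C_p$. The coset $\sigma N$ does not meet $P^+$, so $i_{P/N}(\sigma N)=m+1$ by (1). The action of $P/N$ lifts to $A$ by Lemma 2.2. Proposition 2.7 now gives $p\mid m+1$.

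b) An element of $C$ that centralizes $P$ is central in $G$. So $C$ acts faithfully, by Corollary 2.6.

Let $\sigma$ generate $P$, and let $c$ generate $C$. Then $p\in(f_\sigma,f_c)$ by Proposition 2.5. Since $c$ normalizes $P$, the element $\xi=f_\sigma[t,ct]$ satisfies
$$f_c\,\xi=c(f_\sigma)-f_\sigma\in(f_\sigma).$$
Write $\bar f_\sigma=\alpha t^{m+1}+\cdots$ and $\overline{ct}=\zeta t+\cdots$. Here $\alpha\neq0$, and $\zeta$ is a root of unity of order $\#C$. Then
$$\bar\xi=\alpha(1+\zeta+\dots+\zeta^m)\,t^m+\cdots .$$
By Lemma 2.3 the displayed coefficient vanishes. Hence $\zeta^{m+1}=1$. ∎

**Theorem 3.2.** *Let $p$ be odd, and let $G$ be a cyclic-by-$p$ group that is neither cyclic nor dihedral of order $2p^n$. Then $G$ has confined local actions with arbitrarily large first break.*

*Proof.* Write $G=P.C$; here $P\neq1$. Lemma 2.8 provides actions with arbitrarily large first break $m\equiv1\pmod p$. If $P$ is not cyclic, or if $C$ does not act faithfully on $P$, these are confined by Proposition 3.1.

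Now suppose $P$ is cyclic and $C$ acts faithfully on it. Then $\#C\ge3$, since $G$ is neither cyclic nor dihedral. As $\#C$ is prime to $p$, the character $\chi$ of $C$ on $P/\Phi(P)$ is injective. Apply Lemma 2.8 with $\theta=\chi$. The resulting actions have $m\equiv1\not\equiv-1\pmod{\#C}$, so they are confined by Proposition 3.1(b). ∎

**Corollary 3.3.** *Let $p$ be odd, and let $G$ be any finite group. The following are equivalent:*

*i) $G$ is an Oort group.*

*ii) $G$ is an infinitesimal Oort group.*

*iii) No cyclic-by-$p$ subgroup of $G$ has confined local actions with arbitrarily large first break.*

*iv) Every cyclic-by-$p$ subgroup of $G$ is cyclic or dihedral of order $2p^n$.*

*Proof.* We noted (i) $\Rightarrow$ (ii) at the start of §2. Proposition 2.1 gives (ii) $\Rightarrow$ (iii), and Theorem 3.2 gives (iii) $\Rightarrow$ (iv). The implication (iv) $\Rightarrow$ (i) is [H, Cor. 1.3]; this is our only use of that paper. ∎

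## §4. Infinitesimal Oort groups in characteristic two.

Now let $p=2$. The first break is then always odd, and the congruence we need is modulo $4$. We first prove it for the groups $C_2^3$, $C_4\times C_2$ and $Q_8$. In each case it arises because $\binom d2$ is odd when $d\equiv2\pmod4$.

**Proposition 4.1.** *Let $G=\langle\tau\rangle\times E$, where $\tau$ has order $2$ and $E$ has order $4$. A local action of $G$ with $i(\tau)\equiv2\pmod4$ is confined.*

*Proof.* Consider a lift to $A$, and put $d=i(\tau)$. Choose an involution $\iota\in E$ and an element $\sigma\in E\setminus\langle\iota\rangle$. For the involution $\tau$, the series $\psi$ of Lemma 2.4 is $-f_\tau$. So that lemma gives $f_\tau[t,\iota t]\in(f_\tau)$. Also $\sigma(f_\tau)\in(f_\tau)$. Formula (2), with $\varphi=f_\tau$ and $(x_0,x_1,x_2)=(t,\iota t,\sigma t)$, therefore shows that
$$v\xi\in(f_\tau),\qquad\text{where } v=(\sigma t-t)(\sigma t-\iota t),\quad \xi=f_\tau[t,\iota t,\sigma t].$$
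Here $v=f_\sigma\cdot\iota(f_{\sigma\iota})$ generates the ideal $(f_\sigma f_{\sigma\iota})$.

The quotient $G/\langle\iota\rangle$ is a Klein four group, generated by the images of $\tau$ and $\sigma$. By Proposition 2.5 and Lemma 2.2,
$$2\in(f_\tau f_{\tau\iota},\,f_\sigma f_{\sigma\iota})\subset(f_\tau,v).$$
Finally, $\iota t$ and $\sigma t$ reduce to series of the form $t+\cdots$. So if $\bar f_\tau=\alpha t^d+\cdots$, then $\bar\xi=\binom d2\alpha t^{d-2}+\cdots$. Thus $\operatorname{ord}\xi=d-2$, and Lemma 2.3 gives $2=0$ in $A$. ∎

The group $Q_8$ has no Klein four subgroup, so Lemma 2.4(b) does not apply to it directly. Instead we compare the three ways of writing its central involution as a square.

**Proposition 4.2.** *A local action of $Q_8$ with first break $m\equiv1\pmod4$ is confined.*

*Proof.* Put $P=Q_8$ and $d=m+1$. The proper subgroup $P^+$ contains at most one of the three cyclic subgroups of order $4$. So there are generators $\sigma,\tau$ of $P$ with $i(\sigma)=i(\tau)=d$. Put $\rho=\sigma\tau$ and $\iota=\sigma^2=\tau^2=\rho^2$.

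Consider a lift to $B=A[[t]]$. Write $\varphi^{[2]}=\varphi[t,t,t]$ for the second Hasse derivative, so that
$$g\varphi\equiv\varphi+\varphi'f_g+\varphi^{[2]}f_g^2\pmod{f_g^3}. \tag{5}$$
Set
$$u=f_\sigma,\quad v=f_\tau,\quad a=u',\quad b=v',\quad \delta=u^{[2]},\quad \eta=v^{[2]}.$$
We use the ideals
$$\mathfrak a=\mathfrak a_P=(u,v),\qquad \mathfrak b=\{\varphi\in B:\operatorname{ord}\varphi\geq d\}.$$
We have $\mathfrak a\subset\mathfrak b$. Since $d$ is even, we also have $f_g'\in\mathfrak b$ for all $g\in P$.

*Step 1. We claim that $2\in(u^2,v^2)$ and $a^2,b^2\in\mathfrak{ab}$.*

Apply Proposition 2.5 and Lemma 2.2 to the Klein four group $P/\langle\iota\rangle$. This gives $2\in(f_\sigma f_{\sigma^{-1}},f_\tau f_{\tau^{-1}})=(u^2,v^2)$.

By Lemma 2.4(a), $1+\lambda_\iota\in(f_\iota)\subset(u)$. By (3), $\lambda_\iota\equiv(1+a)^2\pmod u$. So $a^2+2a+2=u\beta$ for some $\beta\in B$. Reducing modulo $\mathfrak m$ shows that $\operatorname{ord}\beta\ge 2d-d$, so $\beta\in\mathfrak b$. Since $2\in\mathfrak a^2$, it follows that $a^2\in\mathfrak{ab}$. The same argument applies to $b$.

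*Step 2. We compute $f_\iota$ in three ways modulo $\mathfrak a^2\mathfrak b$.*

In this computation the coefficients of $u$ and $v$ matter only modulo $\mathfrak{ab}$, an ideal containing $2$, $a^2$, $b^2$ and $\mathfrak a^2$. The coefficients of $u^2$ and $v^2$ matter only modulo $\mathfrak b$. For $g\in\{\sigma,\tau,\rho\}$ we have $f_\iota=f_g+g(f_g)$, so (5) gives
$$f_\iota\equiv f_g'f_g+f_g^{[2]}f_g^2\pmod{\mathfrak a^2\mathfrak b}. \tag{6}$$

To evaluate this for $g=\rho$, we use $f_\rho=u+\sigma(v)$ and its derivative $f_\rho'=a+(1+a)\sigma(b)$. Since $b'=2\eta$, formula (5) shows that $\sigma(b)\equiv b\pmod{\mathfrak a^2}$. Hence
$$f_\rho\equiv(1+b)u+v,\qquad f_\rho'\equiv a+b+ab\pmod{\mathfrak a^2}.$$
In particular $f_\rho-u-v\in\mathfrak{ab}$, and so $f_\rho^2\equiv u^2+v^2\pmod{\mathfrak a^2\mathfrak b}$. Moreover $f_\rho-u-v$ has order at least $2d$. Its second Hasse derivative thus has order at least $2d-2\ge d$, and so $f_\rho^{[2]}\equiv\delta+\eta\pmod{\mathfrak b}$. Finally, $(a+b+ab)(1+b)\equiv a+b\pmod{\mathfrak{ab}}$.

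The three cases of (6) now read, modulo $\mathfrak a^2\mathfrak b$,
$$\begin{aligned}
f_\iota&\equiv au+\delta u^2,\\
f_\iota&\equiv bv+\eta v^2,\\
f_\iota&\equiv (a+b)u+(a+b+ab)v+(\delta+\eta)(u^2+v^2).
\end{aligned}$$

*Step 3. We eliminate $f_\iota$.*

Let $\alpha_1,\alpha_2\in k^\times$ be the coefficients of $t^d$ in $\bar u$ and $\bar v$. By Hensel's Lemma, $X^2+X+1$ has two roots in $A$ with distinct reductions. Choose a root $\omega$ with $\alpha_1+\bar\omega\alpha_2\neq0$.

Multiply the three congruences by $\omega$, $\omega^2$ and $1$ respectively, and add them. The left side vanishes. On the right, modulo $\mathfrak{ab}$, the coefficient of $u$ is $\omega^2a+b$, and that of $v$ is
$$a+\omega b+ab\equiv(\omega^2a+b)(\omega+a).$$
Modulo $2$, the coefficients of $u^2$ and $v^2$ are $\gamma$ and $\omega\gamma$, where $\gamma=\omega^2\delta+\eta$. Putting $w=u+(\omega+a)v$, we obtain
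$$(\omega^2a+b)\,w+\gamma\,(u^2+\omega v^2)\in\mathfrak a^2\mathfrak b. \tag{7}$$

Since $\mathfrak a=(w,v)$, we have $\mathfrak a^2\mathfrak b\subset(w)+\mathfrak bv^2$. Modulo the latter ideal, $u^2+\omega v^2\equiv(\omega^2+\omega)v^2=-v^2$. So (7) shows that
$$v^2\xi\in(w)\qquad\text{for some }\xi\equiv\gamma\pmod{\mathfrak b}.$$
By the choice of $\omega$ we have $\operatorname{ord}w=d$. The coefficient of $t^{d-2}$ in $\bar\xi$ is
$$\tbinom d2\,(\bar\omega^2\alpha_1+\alpha_2)=\bar\omega^2(\alpha_1+\bar\omega\alpha_2)\neq0.$$
By Step 1, $2\in(w,v^2)$. Lemma 2.3, applied to $(w,v^2,\xi)$, now gives $2=0$ in $A$. ∎

These two results give the counterpart of Proposition 3.1(a).

**Proposition 4.3.** *Let $G=P.C$, where the $2$-group $P$ is neither cyclic nor dihedral. A local action of $G$ is confined if its first break satisfies $m\equiv1\pmod4$ and $P/P^+$ is not cyclic.*

*Proof.* By Lemma 2.2, it suffices to find a subquotient whose action is confined. Choose $N\supset P^+$ with $P/N\cong C_2\times C_2$. Every $g\in P\setminus N$ has $i(g)=m+1$.

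Suppose first that $N\neq[P,P]$. Choose a subgroup $K$ of index $2$ in $N$ that contains $[P,P]$. Then $P/K$ is $C_2^3$ or $C_4\times C_2$, and in the second case $N/K$ is the subgroup of squares. In both cases $P/K$ has a direct factor $\langle\tau\rangle$ of order $2$ with $\tau\notin N/K$. By (1), $i_{P/K}(\tau)=m+1\equiv2\pmod4$. So Proposition 4.1 applies.

Suppose next that $N=[P,P]$. A $2$-group whose abelianization is a Klein four group is dihedral, semidihedral or generalized quaternion [Go, Chap. 5, Thm. 4.5]. The first case is excluded. In the other two, $N$ is cyclic and $P$ has a subgroup $Q\cong Q_8$. Thus $Q\not\subset N$, so the first break of $Q$ is $m$. So Proposition 4.2 applies. ∎

**Theorem 4.4.** *Let $p=2$, and let $G$ be a cyclic-by-$2$ group that is not cyclic, not a dihedral $2$-group, and not $A_4$. Then $G$ has confined local actions with arbitrarily large first break.*

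*Proof.* Write $G=P.C$; here $P\neq1$. If a non-trivial element of $C$ centralizes $P$, then every local action of $G$ is confined by Corollary 2.6. Lemma 2.8 then supplies actions with large first break.

So assume $C$ acts faithfully on $P$. The automorphism group of a cyclic or dihedral $2$-group is a $2$-group, except that $\operatorname{Aut}(C_2\times C_2)\cong S_3$. If $P$ were cyclic or dihedral, we would therefore have $G=P$ or $G\cong A_4$. Hence $P$ is neither.

The module $P/\Phi(P)$ now has dimension at least $2$ over $\mathbb F_2$. Either it has a simple summand of dimension at least $2$, or $C$ acts trivially on it. In the latter case it has $\mathbb F_4$, with trivial action, as a summand. So in both cases there is a summand $\mathbb F_q(\chi)$ with $q\geq4$. Lemma 2.8 gives actions with $P/P^+\cong\mathbb F_q$ and arbitrarily large first break $m\equiv1\pmod4$. These are confined by Proposition 4.3. ∎

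Together with Theorem 3.2 and Proposition 2.1, this proves Theorem 1.2.

*Remark.* For a generalized quaternion group of order at least $16$, the Bertin and KGB obstructions vanish for every local action [CGH2, Thm. 1.2]. So Proposition 4.2 detects more than those obstructions do. In particular, it yields the theorem of [BrW] that these groups are not local Oort groups, without the use of Hurwitz trees.

**Corollary 4.5.** *Let $p=2$. Every cyclic-by-$2$ subgroup of an infinitesimal Oort group is cyclic, a dihedral $2$-group, or $A_4$. A finite group with no dihedral subgroup of order $16$ is an Oort group if and only if it is an infinitesimal Oort group.*

*Proof.* The first assertion follows from Theorem 4.4 and Proposition 2.1.

Let $G$ be an infinitesimal Oort group with no dihedral subgroup of order $16$. Its cyclic-by-$2$ subgroups are then cyclic, dihedral of order $4$ or $8$, or $A_4$. All local actions of these groups lift to characteristic $0$, by [OW], [Po], [Pa], [We] and [Ob]. By [CGH1, Thm. 2.4], a finite group is an Oort group when all local actions of its cyclic-by-$p$ subgroups lift to characteristic $0$. So $G$ is an Oort group. The converse was noted in §2. ∎

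*Remark.* Our criteria are sufficient for an action to be confined, and we do not claim that they are necessary. In particular, we have not decided whether every local action with non-vanishing Bertin obstruction is confined.
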